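\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\sK}{\mathscr K}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title{$L^p$ Boundedness of the Wave Operators of Schr\"odinger Dynamics with Slowly Decaying Time-dependent Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the rate of decay that makes the wave operators of a Schr\"odinger equation in $\R^n$, $n\ge2$, bounded on $L^p$ away from zero frequency, when the potential is large and of Mikhlin type in time. The threshold is an explicit function of $n$, $p$, the decay in time and the oscillation in space. For classical symbols, integrable power decay along rays gives every $1\le p\le\infty$, even if the potential is long range at each fixed time. In $\R^3$, with no smoothness in $x$ and $1<p<\infty$, the decay $\jp x^{-\rho}$ is sufficient if and only if $\rho>1+2|1/p-1/2|$. The proof factors the Born terms across scales and estimates the factors by three cancellation lemmas. Counterexamples show that the threshold cannot be lowered, and that in the main cases it is not attained.
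\end{abstract}

\section{Introduction}
Let $H_0=-\Delta$ on $\R^n$, $n\ge2$, and let $V(x,t)$ be real and bounded. Write $U_V(t,t')$ for the propagator of $i\partial_t\psi=(H_0+V(x,t))\psi$. We study the wave operator
\[
\Omega=\Omega[V]=s\text{-}\lim_{t\to\infty}U_V(0,t)e^{-itH_0}\quad\text{on }L^2 .
\]
The limit $t\to-\infty$ reduces to this one by time reversal. Fix a smooth $\beta:\R\to[0,1]$ that vanishes on $(-\infty,\frac12]$ and equals $1$ on $[1,\infty)$, and put $\beta(H_0>M)=\beta(H_0/M)$. An operator is called bounded on $L^p$ if it obeys the $L^p$ estimate on $L^2\cap L^p$. Throughout,
\[
\theta=\Big|\frac1p-\frac12\Big|,\qquad \jp x=(1+|x|^2)^{1/2}.
\]

\subsection{Background and previous methods}
Journ\'e, Soffer and Sogge \cite{JSS} proved the cancellation lemma (CL)
\begin{equation}\label{CL}
\|\sK_t(F)\|_{p\to p}\lesssim\|\hat F(\cdot,t)\|_{L^1},\qquad \sK_t(F):=e^{itH_0}F(\cdot,t)e^{-itH_0}.
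\end{equation}
For time-independent potentials, Yajima \cite{Y} bounded $\Omega$ on $L^p$ by writing the Born terms as averages of reflections and translations. In $\R^3$, Beceanu and Schlag \cite{BS1,BS2} lowered the required decay to about $\jp x^{-5/2}$, and to a scale-invariant condition for small potentials. In higher dimensions the standard high-energy bounds assume decay faster than $\jp x^{-n-2}$; see \cite{FY} and the account in \cite{CMY}. Decay between $|x|^{-1}$ and $|x|^{-2}$ has been treated on the line by D'Ancona and Fanelli \cite{DF} and by Hoshiya and Taira \cite{HT}. The latter show that the low-energy part can then be unbounded for every $p\neq2$, so a frequency cutoff is to be expected in that range.

For time-dependent potentials, dispersive estimates under a smallness condition are due to Rodnianski and Schlag \cite{RS}. The closest earlier work is that of Soffer and Wu \cite{SW}. They take $n=3$ and assume
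\begin{equation}\label{SWcond}
\sum_{l,j=0}^2\sum_{i,k=1}^3|\partial_t^a\partial_{\xi_i}^l\partial_{\xi_k}^j\hat V(\xi,t)|\le \frac{c^aa!}{(1+|t|)^{a}}V_0(\xi)\quad(a\ge0),\qquad V_0\in L^1\cap L^\infty .
\end{equation}
Their Theorem 1.1 says that $\Omega\beta(H_0>M)$ is then bounded on all $L^p$ for some large $M$. Its proof rests on an $L^p$ bound for $I\sK(F)=\int_0^\infty\sK_t(F)\,dt$. Condition \eqref{SWcond} forces analyticity in $t$ and the decay $\jp x^{-4}$, whereas $\Omega$ exists as soon as $V$ is integrable along rays.

\subsection{Cancellation lemmas across scales}
We cut $V$ into dyadic annuli and work with functions of $(t,x)$, as in Howland \cite{H}. The large part of $V$ near the origin is summed by inverting an operator with slowly varying coefficients. The rest is expanded to finite order.

Between annuli of different sizes the Green's function is, up to negligible errors, a free wave with a directional cutoff. This is the incoming/outgoing principle of Isozaki and Kitada \cite{IK}, and it turns each Born term into a product of blocks. We bound the blocks by three cancellation lemmas. The first uses commutators in time, in the manner of Beals \cite{Be}. The second uses the Galilean and pseudo-conformal vector fields, followed by Cauchy--Schwarz as in H\"ormander's multiplier theorem. The third refines the bounds of \cite{Y,SW} for $I\sK$.

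\subsection{Main results}
For $0\le\sigma,\delta\le1$, let $\cM(\rho,\sigma,\delta)$ be the class of real smooth $V$ such that, for all $a$ and $\alpha$,
\begin{equation}\label{class}
|\partial_t^a\partial_x^\alpha V(x,t)|\le C_{a,\alpha}\jp t^{-a}\jp x^{-\rho-\delta|\alpha|}\min(\jp x,\jp t)^{-\sigma}.
\end{equation}
Thus $V$ is a sum of a term of size $\jp x^{-\rho-\sigma}$, which need not decay in time, and a term of size $\jp t^{-\sigma}\jp x^{-\rho}$. Define
\begin{equation}\label{rhostar}
\rho_*=1-\sigma+\mu_*,\qquad \mu_*=n(1-\delta)\theta-(1-2\delta)_+\min(\theta,1-\sigma)\ \ge0 .
\end{equation}

\begin{theorem}\label{main}
Let $n\ge2$, $1\le p\le\infty$ and $V\in\cM(\rho,\sigma,\delta)$ with $\rho>\rho_*$. Then $\Omega$ exists, and for every $M>0$ the operator $\Omega\beta(H_0>M)$ and its adjoint are bounded on $L^p$.
\end{theorem}

There is no smallness or spectral assumption. For $\delta=1$ the hypothesis is $\rho+\sigma>1$, for every $p$. A typical example is
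\[
V(x,t)=V_1(x)+\frac{\sin\ln\jp t}{\jp t^{\sigma}}\,V_2(x),
\]
with $V_1$ a classical symbol of order less than $-1$ and $V_2$ a classical symbol of order less than $\sigma-1$. One may take $V_2=\jp x^{-1}$ and any $\sigma\in(0,1]$, although the Hamiltonians at fixed time are then long range.

In three dimensions smoothness in $x$ can be dropped.

\begin{theorem}\label{rough}
Let $n=3$ and let $V$ be real and measurable, with
\[
|\partial_t^aV(x,t)|\le C_a\jp t^{-a}\jp x^{-\rho}\quad(a\ge0),\qquad \rho>1+2\theta .
\]
If $p=1$ or $p=\infty$, assume also one of the following, for all $a$:
\begin{itemize}
\item[(H)] $|\partial_t^a(V(x,t)-V(x',t))|\le C_a\jp t^{-a}\jp x^{-\rho}|x-x'|^{h_0}$ for $|x-x'|\le1$, with some $h_0>0$;
\item[(F)] $|\partial_t^a\partial_\xi^\alpha\hat V(\xi,t)|\le C_a\jp t^{-a}V_0(\xi)$ for $|\alpha|\le2$, with $V_0\in L^1$.
\end{itemize}
Then the conclusion of Theorem \ref{main} holds.
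\end{theorem}

Condition \eqref{SWcond} implies (F) and the size condition with $\rho=4$. So Theorem \ref{rough} contains the boundedness theorem of \cite{SW}, with any $\rho>2$ in place of $4$, any $M>0$, and no analyticity.

\subsection{Other results}
The threshold is sharp, even if $M$ may depend on $V$.

\begin{theorem}\label{sharp}
Let $n\ge2$, $p\ne2$ and $\delta<1$. In each of the following cases there is $V\in\cM(\rho,\sigma,\delta)$ such that $\Omega\beta(H_0>M)$ is unbounded on $L^p$ for every $M>0$:
\begin{itemize}
\item[(i)] $1-\sigma<\rho<\rho_*$;
\item[(ii)] $\rho=\rho_*$ and $\delta\ge\frac12$;
\item[(iii)] $\rho=\rho_*$, $\delta=0$ and $\sigma\le1-\theta$.
\end{itemize}
\end{theorem}

\begin{remark}
If $p=2$ or $\delta=1$, then $\rho_*=1-\sigma$. The class with $\rho=\rho_*$ then contains $\jp x^{-1}$, for which $\Omega$ does not exist \cite{D}. Hence $\rho>\rho_*$ is necessary and sufficient whenever $\delta\ge\frac12$, or $\delta=0$ and $\sigma\le1-\theta$. In particular the condition $\rho>1+2\theta$ in Theorem \ref{rough} is necessary. For the other parameters we do not decide the single value $\rho=\rho_*$. We also do not decide whether (H) and (F) can be omitted.
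\end{remark}

\section{Free estimates and slowly varying potentials}
\subsection{Notation}
We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, $D=-i\nabla$, $E=i\partial_t$, $B_\ell=\{|x|\le\ell\}$ and $\ad_ZB=[Z,B]$. An estimate containing the letter $m$ holds for every positive integer $m$, with a constant depending on $m$. For an operator with kernel $K$, let $\|K\|_{\Sch}=\sup_y\|K(\cdot,y)\|_1+\sup_x\|K(x,\cdot)\|_1$. By interpolation,
\begin{equation}\label{interp}
\|K\|_{p\to p}\le\|K\|_{\Sch}^{2\theta}\|K\|_{2\to2}^{1-2\theta}.
\end{equation}

Fix a smooth radial $\chi\ge0$, supported in $\frac12<|\xi|<2$ and equal to $1$ near $|\xi|=1$, with $\sum_{\lambda\in2^{\mathbb Z}}\chi(\xi/\lambda)=1$. Fix real $\zeta,\zeta_1\in C_c^\infty(0,\infty)$ with $\zeta=1$ near $[\frac14,4]$ and $\zeta_1=1$ near $\operatorname{supp}\zeta$. The symbols $\zeta_2\in C_c^\infty(0,\infty)$ and $q\in C_c^\infty(\R^n\setminus0)$ denote cutoffs that may change from line to line. Put
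\[
\cS f=e^{-itH_0}f,\qquad \cS^*F=\int_\R e^{itH_0}F(t)\,dt,\qquad GF(t)=i\int_t^\infty e^{-i(t-t')H_0}F(t')\,dt' .
\]
Then $(E-H_0)G=1$ and $\zeta_2(E)\cS=\cS\zeta_2(H_0)$. The operator $G_\zeta=\zeta(E)G$ is the Fourier multiplier in time $\zeta(E)\mathsf R(E)$, where $\mathsf R(E)=(E-H_0-i0)^{-1}$.

For $\frac12<s<1$ let $L^{2,s}=\jp x^{-s}L^2$ and
\[
\cX=L^2_tL^{2,-s}_x\cap L^\infty_tL^2_x,\qquad \cY=L^2_tL^{2,s}_x+L^1_tL^2_x .
\]
Translations and modulations in $t$ are isometries of both spaces. We use three known facts.
\begin{itemize}
\item[(A1)] $\mathsf R(E)$ is a norm continuous function of $E>0$, with values in the compact operators $L^{2,s}\to L^{2,-s}$ \cite{A}.
\item[(A2)] If $W(x)$ is real, $|W|\lesssim\jp x^{-2s}$ and $E>0$, then $1-\mathsf R(E)W$ is injective on $L^{2,-s}$ \cite{A,K}.
\item[(A3)] For $R,R'\ge1$, locally uniformly in $E>0$, $\|1_{B_R}\mathsf R(E)1_{B_{R'}}\|_{2\to2}\lesssim(RR')^{1/2}$. Also $\|\int_{S^{n-1}}e^{ix\cdot\omega}a(\omega)d\omega\|_{L^2(B_R)}\lesssim R^{1/2}\|a\|_2$ \cite{AH}.
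\end{itemize}

\subsection{Some lemmas}
Let $u_y=\cS[\check q(\cdot-y)]$. By stationary phase, $|u_y(t,z)|\lesssim\jp{z-y}^{-n/2}$, and
\begin{equation}\label{nonstat}
|u_y(t,z)|\lesssim(1+|t|+|z-y|)^{-m}\quad\text{unless }|t|\sim|z-y| .
\end{equation}
In polar coordinates one also gets
\begin{equation}\label{polar}
u_y(t,z)=\sum_\pm\int e^{-itE\pm i\sqrt E|z-y|}a_\pm(E,z-y)\,dE,\qquad|\partial_E^ja_\pm|\lesssim\jp{z-y}^{-\frac{n-1}2},
\end{equation}
with $E$ in a compact subset of $(0,\infty)$.

\begin{lemma}\label{free}
Let $\ell\ge1$ and $T=\ell+|y|$.
\begin{itemize}
\item[(a)] The maps $\cS q(D):L^2\to\cX$, $q(D)\cS^*:\cY\to L^2$ and $\zeta_2(E)G:\cY\to\cX$ are bounded.
\item[(b)] If $\Gamma$ is $\zeta_2(E)G$, its adjoint, or $\cS q(D)\cS^*$, then $\|\ad_t^b(1_{B_\ell}\Gamma1_{B_\ell})\|_{\cY\to\cX}\lesssim\ell^b$.
\item[(c)] $\|1_{B_\ell}\jp{t/T}^bu_y\|_{\cX}\lesssim(\ell/T)^{(n-1)/2}$.
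\end{itemize}
\end{lemma}
\begin{proof}
(a) The first two bounds follow from unitarity, (A3) and Plancherel's theorem in $t$. We may take $\zeta_2=\zeta$. Write
\begin{equation}\label{split}
G_\zeta=\zeta(E)G\zeta_1(H_0)+G_{\rm ell},\qquad G_{\rm ell}=\zeta(E)(1-\zeta_1(H_0))(E-H_0)^{-1}.
\end{equation}
The symbol of $G_{\rm ell}$ is smooth, so its kernel at time difference $h$ has norm $O(\jp h^{-m})$ on $L^2_x$. The first term maps $L^1_tL^2\to\cX$ and $\cY\to L^\infty_tL^2$, by the first two bounds. Finally (A1) gives $G_\zeta:L^2_tL^{2,s}\to L^2_tL^{2,-s}$.

(b) The operator $1_{B_\ell}\Gamma1_{B_\ell}$ is convolution in $t$ with an operator kernel $g(h)$, and $\ad_t^b$ multiplies this kernel by $h^b$. By \eqref{nonstat} and \eqref{split}, $\|g(h)\|_{2\to2}\lesssim|h|^{-m}$ for $|h|\ge C\ell$. On the remaining range, $h^b=\ell^b\varphi(h/\ell)$ with $\varphi\in C_c^\infty$. Multiplying $g$ by $\varphi(h/\ell)$ is an average of conjugations by modulations, so (a) applies.

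(c) For $|t|\ge CT$ use \eqref{nonstat}. For other times use (a) if $|y|\le2\ell$. If $|y|>2\ell$, use \eqref{polar} and the pointwise bound on $u_y$.
\end{proof}

We also use the following standard fact, for $Z=t$ or $Z=E$. If $\varphi_1(Z)$ and $\varphi_2(Z)$ are bounded and the supports of $\varphi_1,\varphi_2$ are at distance at least $d$, then
\begin{equation}\label{offdiag}
\|\varphi_1(Z)B\varphi_2(Z)\|\lesssim d^{-m}\|\ad_Z^mB\| .
\end{equation}
To see it, take $\hat\varphi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and put $B_d=\int\varphi(h)e^{ihZ/d}Be^{-ihZ/d}dh$. Then $\varphi_1(Z)B_d\varphi_2(Z)=0$, and Taylor's formula bounds $B-B_d$.

\begin{lemma}\label{inverse}
Given $C_0$ there is $\tau_0$ with the following property. If $W(x,t)$ is real and $|W|+\tau_0|\partial_tW|\le C_0\jp x^{-2s}$, then $1-G_\zeta W$ is invertible on $L^2_tL^{2,-s}$, with a bound depending only on $C_0$ and $s$.
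\end{lemma}
\begin{proof}
First let $W$ be independent of $t$. We claim that $\|u\|\lesssim\|u-\zeta(E)\mathsf R(E)Wu\|$ in $L^{2,-s}$, uniformly in $W$ and $E\in\R$. Otherwise there are unit vectors $u_k$, and $E_k\in\operatorname{supp}\zeta$ and $W_k$, for which the right side tends to $0$. Along a subsequence $E_k\to E$, $W_k\to W$ weak-$*$, and, by (A1), $u_k\to u$ in norm. Then $u=\mathsf R(E)\zeta(E)Wu$, contradicting (A2).

In general take $\phi_j(t)=\phi(t/l-j)$ with $\phi\in C_c^\infty$ and $\sum_j\phi_j^2=1$. With $W_j=W(\cdot,jl)$,
\[
(1-G_\zeta W_j)\phi_ju=\phi_j(1-G_\zeta W)u+G_\zeta(W-W_j)\phi_ju+[\phi_j,G_\zeta]Wu .
\]
Apply the claim and Plancherel's theorem, and sum the squares over $j$. The second term contributes $O(l/\tau_0)\|u\|$.

The third term contributes $o(1)\|u\|$ as $l\to\infty$. Indeed, by (A1) we may approximate $\zeta\mathsf R$ uniformly by a smooth compactly supported operator function. Its kernel $g$ satisfies $\int|h|\|g(h)\|dh<\infty$, while $\sum_j|\phi_j(t)-\phi_j(t')|^2\lesssim|t-t'|^2/l^2$.

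Choosing $l$ and then $\tau_0$ large gives $\|u\|\lesssim\|(1-G_\zeta W)u\|$. The same bound holds for $cW$, $0\le c\le1$, so the operator is invertible by continuity in $c$.
\end{proof}

\section{Cancellation lemmas}
\subsection{Dyadic pieces and words}\label{setup}
Let $V$ be as in Theorem \ref{main}, which we call the smooth case, or as in Theorem \ref{rough}, the rough case. In the rough case put $\sigma=\delta=0$. We may assume $\sigma<1$, since the classes grow as $\sigma$ decreases and $\rho_*$ is continuous. Set
\[
\mu=\rho+\sigma-1,\qquad\eta=\mu-\mu_*>0,\qquad c_0=\min(\mu,1-\sigma).
\]
Write $V=\sum_{R=1,2,4,\dots}V_R$, with $V_R=\chi(2x/R)V$ for $R\ge2$. Fix dyadic $\lambda,\bar R\ge1$ and put
\[
\Lambda=\Lambda_0\lambda\bar R,\qquad r=\Lambda^\epsilon,\qquad\tau=r^3 .
\]
The constants are chosen in this order: $\epsilon$ small, an integer $k_0$ large, $\epsilon_1=2s-1\le c_0\epsilon/2$ small, and $\Lambda_0$ large. We write $A\lessapprox B$ for $A\lesssim\Lambda^{C\epsilon_1}B$ with $C$ independent of $\epsilon_1$. An operator is \emph{negligible} if its Schur norm is $O(\Lambda^{-m})$.

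We rescale the frequency $\lambda$ to $1$ and remove the early times:
\[
W_R=\lambda^{-2}V_R(x/\lambda,t/\lambda^2),\quad F_R=\beta(t/\tau)W_R,\quad W=\sum_{R\le\bar R}W_R,\quad\tilde W=\sum_{R\le\bar R}F_R .
\]
With $\ell=\lambda R$, the function $F_R$ is supported in $B_\ell$, and in $|x|\ge\ell/4$ if $R\ge2$. It satisfies
\begin{equation}\label{FR}
|\partial_t^a\partial_x^\alpha F_R|\lesssim\frac{\gamma_R}\ell\Big(1+\frac\ell t\Big)^\sigma\Big(\frac\kappa\ell\Big)^{|\alpha|}t^{-a},\qquad\gamma_R=\lambda^{\sigma-1}R^{-\mu},\quad\kappa=R^{1-\delta}.
\end{equation}
In the rough case this holds for $\alpha=0$.

A \emph{multiplication letter} of size $\fn$ is a real function $F$, supported in $t\ge\tau/2$, with $|\partial_t^aF|\lesssim t^{-a}A(x,t)$, where multiplication by $A$ has norm $O(\fn)$ from $\cX$ to $\cY$. Using $L^1_tL^\infty_x$ for $t\le\ell$ and the spatial weights for $t\ge\ell$, we see that $F_R$ has size $\gamma_R\ell^{\epsilon_1}$.

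If $\lambda\le r$, call the scales $R\le r$ \emph{inner}. If $\lambda>r$, no scale is inner. Split $\tilde W=W_{\rm in}+W_{\rm out}$ accordingly. On the support of $W_{\rm in}$ we have $t/\lambda^2\gtrsim r\ge|x|/\lambda$. Hence $|\partial_t^aW_{\rm in}|\lesssim t^{-a}\jp x^{-2s}$, and Lemma \ref{inverse} applies. The letter $W_{\rm out}$ has size $r^{-c_0/2}$. Therefore
\[
Q=W_{\rm in}(1-G_\zeta W_{\rm in})^{-1},\qquad\cT=\tilde W(1-G_\zeta\tilde W)^{-1}
\]
are uniformly bounded from $\cX$ to $\cY$, the second by a Neumann series. We count $Q$ and $\cT$ as letters of size $1$. They are supported in $B_{\lambda r}$ and $B_{\lambda\bar R}$ respectively.

A \emph{connector} of size $\fn$ is an operator $\Gamma$ that commutes with time translations and obeys the bounds of Lemma \ref{free}(b) multiplied by $\fn$. A \emph{word} of radius $\ell\le\Lambda$ is a product $w=\Theta_k\Gamma_{k-1}\cdots\Gamma_1\Theta_1$ of connectors and of letters supported in $B_\ell$. Its length $k$ is always bounded in terms of $k_0$. Its size $\fn$ is the product of the sizes of its factors. The corresponding \emph{block} is
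\[
\cB(w)=\zeta_1(H_0)\cS^*w\,\cS\zeta_1(H_0),\qquad\|\cB(w)\|_{2\to2}\lesssim\fn .
\]

For $Y>0$, let $w_Y$ be obtained by multiplying every potential in $w$, including those inside $Q$ and $\cT$, by $\beta(t/Y)$. Thus $w_Y=w$ for small $Y$. Then, in the norm $\cX\to\cY$,
\begin{equation}\label{comm}
\|\ad_t^b\ad_E^aw_Y\|\lesssim\fn\,\ell^b(\tau+Y)^{-a},\qquad\|(w-w_Y)1_{\{|t|\ge2Y\}}\|\lesssim\fn\,(\ell/Y)^m .
\end{equation}
The first bound follows from Leibniz' rule, from
\[
\ad_t\cT=\cT(\ad_tG_\zeta)\cT,\qquad\ad_E\cT=(1+\cT G_\zeta)(i\partial_t\tilde W)(1+G_\zeta\cT),
\]
and from the same identities for $Q$. For the second, note that
\[
\cT-\cT_Y=(1+\cT G_\zeta)(\tilde W-\tilde W_Y)(1+G_\zeta\cT_Y).
\]
So $w-w_Y$ is a sum of products, each with a factor supported in $0\le t\le Y$, and \eqref{offdiag} applies. With \eqref{nonstat} we get, for $|y|\ge C\ell$ and $Y=c|y|$ with $c$ small,
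\begin{equation}\label{late}
\|(w-w_Y)u_y\|_\cY\lesssim\fn\,(\ell/|y|)^m .
\end{equation}

\subsection{CL for general words}
\begin{lemma}\label{CL1}
If $w$ has radius $\ell$ and size $\fn$, then $\|\cB(w)\|_{\Sch}\lessapprox\ell^{n/2}\fn$.
\end{lemma}
\begin{proof}
The kernel is $K(x,y)=\langle wu_y,u_x\rangle$, with $q=\zeta_1(|\xi|^2)$. We first show that
\begin{equation}\label{kernel}
|K(x,y)|\lesssim\fn\,\ell^{2n}(\jp x\jp y)^{-\frac{n-1}2}\Big\langle\frac{|x|-|y|}\ell\Big\rangle^{-m}.
\end{equation}
The adjoint of $w$ also satisfies \eqref{comm}, so assume $|x|\le|y|$. The bound is trivial if $|y|\le C\ell$. Otherwise \eqref{late} lets us replace $w$ by $w'=\zeta_2(E)w_Y\zeta_2(E)$, where $Y=c|y|$ and $\zeta_2=1$ on $\operatorname{supp}\zeta_1$. By Bernstein's inequality in $t$, $w'$ obeys the first bound in \eqref{comm} as an operator on $L^2(\R\times B_\ell)$.

Take $\phi\in C_c^\infty$ with $\phi(E)=\sqrt E$ on $\operatorname{supp}\zeta_1$. By \eqref{polar}, on $\R\times B_\ell$,
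\[
u_y=\sum_\pm e^{\pm i|y|\phi(E)}v_y^\pm,\qquad\|\jp{t/\ell}^mv_y^\pm\|_{L^2}\lesssim\ell^n\jp y^{-\frac{n-1}2},
\]
and likewise for $u_x$. So $K$ becomes a sum of four terms
\[
\langle w''v_y,e^{id\phi(E)}v_x\rangle,\qquad w''=e^{\mp i|y|\phi(E)}w'e^{\pm i|y|\phi(E)},\qquad|d|\ge|y|-|x| .
\]
The operator $\ad_t^bw''$ is unitarily equivalent to $\ad_Z^bw'$, where $Z=t\mp|y|\phi'(E)$. The latter is a sum of terms $|y|^j\ad_{f_1(E)}\cdots\ad_{f_j(E)}\ad_t^{b'}w'$, with $f_i\in C_c^\infty$ and $j+b'\le b$. Fourier inversion of the $f_i$ bounds such a term by $C|y|^j\|\ad_E^j\ad_t^{b'}w'\|\lesssim\fn\ell^b$. Hence
\[
\|\jp{t/\ell}^mw''v_y\|_{L^2}\lesssim\fn\,\ell^n\jp y^{-\frac{n-1}2}.
\]
Integration by parts in $E$ for $|t|\le c|d|$ gives
\[
\|\jp{t/\ell}^{-m}e^{id\phi(E)}v_x\|_{L^2}\lesssim\jp{d/\ell}^{-m}\ell^n\jp x^{-\frac{n-1}2}.
\]
This proves \eqref{kernel}.

Let $T=\ell+|y|$. Use Cauchy--Schwarz where $||x|-|y||\le\ell\Lambda^{\epsilon_1}$, and \eqref{kernel} elsewhere:
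\begin{equation}\label{column}
\|K(\cdot,y)\|_1\lessapprox(\ell T^{n-1})^{1/2}\|K(\cdot,y)\|_2+\fn\Lambda^{-m}.
\end{equation}
By Lemma \ref{free}, $\|K(\cdot,y)\|_2\lesssim\fn(\ell/T)^{(n-1)/2}$. The rows are estimated in the same way.
\end{proof}

\subsection{CL for smooth words}
\begin{lemma}\label{CL2}
Let $w=F_kG_\zeta\cdots G_\zeta F_1$ have radius $\ell$, size $\fn$, and multiplication letters with majorants $A_i$. Suppose that $|\partial_t^a\partial_x^\alpha F_i|\lesssim(\kappa/\ell)^{|\alpha|}t^{-a}A_i$, where $1\le\kappa\le\ell$. Then $\|\cB(w)\|_{\Sch}\lesssim\kappa^{n/2}\fn$.
\end{lemma}
\begin{proof}
Fix $y$ and $T=\ell+|y|$. Let $\mathcal P_i$ consist of the finite sums of operators $\zeta_2(E)\,a(x,t)D^\alpha$ for which, with some $j$,
\[
|\partial_t^b\partial_x^{\alpha'}a|\lesssim\jp{t/T}^j(\kappa/\ell)^{|\alpha'|}t^{-b}A_i1_{B_\ell}\qquad\text{for all }b,\alpha' .
\]
The column $K(\cdot,y)$ has the form
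\begin{equation}\label{form}
\cS^*\Theta_kG\cdots G\Theta_1\cS[\check q(\cdot-y)],\qquad\Theta_i\in\mathcal P_i .
\end{equation}
Every function of this form has $L^2$ norm $O(\fn(\ell/T)^{(n-1)/2})$. To see this, move the derivatives and the powers of $t/T$ to the right. Derivatives commute with $G$, and powers of $t/T$ pass through $G\zeta_2(E)$ by Lemma \ref{free}(b). Then use Lemma \ref{free}(a) and (c).

Consider the vector fields
\[
J=x-y-2tD,\qquad\mathcal C=|x|^2-|y|^2-4tA+4t^2E,\qquad A=\tfrac12(x\cdot D+D\cdot x).
\]
We have $J\cS=\cS(x-y)$, $JG=GJ$ and $(x-y)\cS^*=\cS^*J$. Since $\mathcal C=|x-2tD|^2-|y|^2+4t^2(E-H_0)$, we also have
\[
\mathcal C\cS=\cS(|x|^2-|y|^2),\qquad\mathcal CG=G(\mathcal C+8it),\qquad(|x|^2-|y|^2)\cS^*=\cS^*(\mathcal C+8it).
\]
The relevant commutators are
\begin{align*}
&[J,a]=2it\nabla a,\qquad[J,\zeta_2(E)]=2i\zeta_2'(E)D,\qquad[J_j,D_l]=i\delta_{jl},\\
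&[\mathcal C,a]=4it(t\partial_t+x\cdot\nabla)a,\qquad[\mathcal C,D]=2ix-4itD,\\
&[\mathcal C,\zeta_2(E)]=4i\zeta_2'(E)A-\big(8i\zeta_2'(E)t+4\zeta_2''(E)\big)E .
\end{align*}
They show that $\mathcal P_i$ is preserved by the two maps
\[
\Theta\mapsto\frac\ell{T\kappa}[J,\Theta],\qquad\Theta\mapsto\frac1{T\kappa}\big([\mathcal C,\Theta]+8it\Theta\big).
\]
Multiplication by $\ell(x-y)/(T\kappa)$ or by $(|x|^2-|y|^2)/(T\kappa)$ preserves the form $\check q(\cdot-y)$, with $q$ in a bounded set. So these two multiplications take \eqref{form} to finite sums of the same form. Therefore
\[
\|\omega^mK(\cdot,y)\|_2\lesssim\fn\Big(\frac\ell T\Big)^{\frac{n-1}2},\qquad\omega(x)=1+\frac{\ell|x-y|}{T\kappa}+\frac{||x|^2-|y|^2|}{T\kappa}.
\]
The set $\{\omega\le u\}$ lies in a ball of radius $uT\kappa/\ell$. If $|y|\ge\ell$, it also lies in the shell $||x|-|y||\le2u\kappa$. In both cases its volume is $O(u^n\kappa^n(T/\ell)^{n-1})$. Cauchy--Schwarz now gives $\|K(\cdot,y)\|_1\lesssim\kappa^{n/2}\fn$. The operator $G^*$ satisfies the same identities as $G$, which gives the rows.
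\end{proof}

\subsection{CL for the first Born term}
\begin{lemma}\label{CL3}
Let $F$ be a multiplication letter supported in $B_\ell$, with $|\partial_t^a\partial_x^\alpha F|\lesssim\ell^{-1}N^{|\alpha|}t^{-a}$ and $\ell^{-1}\le N\le1$. If $N=1$, assume this only for $\alpha=0$. Suppose that $h=1$, or that $\ell^{-1}\le h<1$ and $F=0$ for $t\ge2h\ell$. Then
\[
\|\cB(F)\|_{\Sch}\lessapprox h^{1/2}\ell^{(n-1)/2}N^{(n-2)/2}.
\]
\end{lemma}
\begin{proof}
The block is self-adjoint, so it suffices to estimate the column at $y$. Put $T=\ell+|y|$ and $T'=2h\Lambda^{\epsilon_1}T$. We may assume that $F=0$ for $t\ge T'$. Indeed, if $h=1$, the part $\beta(t/T')F$ contributes $O(\Lambda^{-m})$ by \eqref{nonstat} and \eqref{column}.

For dyadic $\nu$ let $F^\nu=\chi(D/\nu)F$. Because of the outer cutoffs in $\cB$, only $\nu\lesssim1$ contribute. The explicit kernel of $e^{itH_0}$ shows that $I\sK(F^\nu)$ has kernel
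\[
K_\nu(x,y)=c\int_0^\infty t^{-n}e^{i(|y|^2-|x|^2)/4t}\,\widehat{F^\nu}\Big(\frac{y-x}{2t},t\Big)dt .
\]
Write $y-x=b\omega$ with $|\omega|=1$, and substitute $t=b/2k$. This gives
\begin{equation}\label{L}
\begin{gathered}
\|K_\nu(\cdot,y)\|_1=c\int_{S^{n-1}}\int_0^\infty|L(\omega\cdot y-\tfrac b2,\omega,b)|\,db\,d\omega,\\
L(u,\omega,b)=\int_0^\infty k^{n-2}e^{iku}\widehat{F^\nu}(k\omega,\tfrac b{2k})\,dk .
\end{gathered}
\end{equation}
Here $L=0$ unless $b\lesssim T'\nu$. Let $d=\max(\ell,1/\nu)$ and
\[
A_\nu=\sup_t\sum_{a\le2,\,|\alpha|\le1}\big\|[(x/d)^\alpha(t\partial_t)^aF]^{\wedge}\big\|_{L^2(|\xi|\sim\nu)}\lesssim\ell^{\frac n2-1}\min\big((\nu\ell)^{\frac n2},1,(N/\nu)^n\big).
\]
Use Sobolev's inequality in $\log b$, then Plancherel's theorem in $k$. The derivative $b\partial_b$ acts on $F$ as $t\partial_t$. We obtain, for each $B>0$,
\[
\int_{S^{n-1}}\int_\R\jp{u/d}^2\sup_{B\le b\le2B}|L(u,\omega,b)|^2\,du\,d\omega\lesssim\nu^{n-3}A_\nu^2 .
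\]
On the other hand,
\[
\int_{S^{n-1}}\int_B^{2B}\Big\langle\frac{\omega\cdot y-b/2}d\Big\rangle^{-2}db\,d\omega\lesssim\frac{Bd}{d+|y|}\le\frac{Bd}T .
\]
This is trivial for $|y|\le d$. Otherwise integrate first in $b$ if $2B\ge|y|$, and first in $\omega$ if $2B<|y|$. Apply Cauchy--Schwarz and sum over dyadic $B\lesssim T'\nu$:
\begin{equation}\label{nu}
\|K_\nu(\cdot,y)\|_1\lessapprox(hd)^{1/2}\nu^{(n-2)/2}A_\nu .
\end{equation}
At another point $y'$ the same bound holds with an extra factor $\jp{y-y'}^{1/2}$. It therefore survives the convolutions $\zeta_1(H_0)$. Summing over $\nu$ proves the lemma.
\end{proof}

\section{$L^p$ boundedness of the wave operator}
\subsection{$L^p$ boundedness of the Born terms}
In this section, the constants $C$ and $c>0$ that appear in exponents of $r$ and $\Lambda$ do not depend on $\epsilon$, unless they are hidden in $\lessapprox$.

\begin{proposition}\label{words}
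Let $w$ be a word with connectors $G_\zeta$, whose letters are copies of $Q$ and outer pieces $F_{R_i}$. Then $\|\cB(w)\|_{p\to p}\lessapprox r^C$. If some $R_i$ equals $\bar R$, then $\|\cB(w)\|_{p\to p}\lessapprox r^C\Lambda^{-c}$.
\end{proposition}
\begin{proof}
Say that $F_R$ has scale $R$ and that $Q$ has scale $r$.

\textbf{Step one: cutting a connector.} Suppose that $G_\zeta$ has on its right a letter $F_R$ with $\ell=\lambda R\ge r$, and on its left a letter of scale less than $R/100$. Split $F_R$ by a fixed partition of unity in $x/|x|$, into pieces supported within angle $\frac1{10}$ of unit vectors $e$. These pieces satisfy \eqref{FR}. Let
\[
q_e(\xi)=\zeta_1(|\xi|^2)\varphi(e\cdot\xi/|\xi|),
\]
where $\varphi$ is smooth, equals $1$ on $[\frac12,1]$ and vanishes on $[-1,-\frac12]$.

Take $z$ in the support of the piece and $x\in B_{\ell/100}$. Then $|z-x|\sim\ell$, and $z-x$ is within angle $\frac14$ of $e$. At time difference $h=t-t'$, the kernel of $G\zeta_1(H_0)-i\cS q_e(D)\cS^*$ is an oscillatory integral with phase $(x-z)\cdot\xi-h|\xi|^2$. Its amplitude is a multiple of $\zeta_1(|\xi|^2)-q_e$ for $h<0$, and of $q_e$ for $h>0$. In both cases the gradient of the phase is $\gtrsim\ell+|h|$ on the support. So the kernel is $O((\ell+|h|)^{-m})$. The kernel of $G_{\rm ell}$ obeys the same bound at these points.

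Hence, between the two letters, $G_\zeta$ equals $i\cS q_e(D)\zeta(H_0)\cS^*$ plus a connector of size $\Lambda^{-m}$. By Lemma \ref{CL1}, the error gives a negligible block. The main term factors $\cB(w)$ into two blocks, with an $L^p$ bounded multiplier between them. If the larger letter is on the left, use $q_{-e}$ instead.

\textbf{Step two: blocks with comparable scales.} Let $w'$ have $j$ multiplication letters, all of scale comparable to $R$. We claim that
\begin{equation}\label{block}
\|\cB(w')\|_{p\to p}\lessapprox R^{-j\eta}.
\end{equation}
Consider first the smooth case. If $j\ge2$, Lemma \ref{CL2} and \eqref{interp} give the bound $R^{n(1-\delta)\theta-j\mu}$. This is enough, because $n(1-\delta)\theta\le2\mu_*$.

If $j=1$, split the letter into $O(\log\Lambda)$ parts. One part has $t\gtrsim\ell$, and for it we put $h=1$. The others have $t\sim h\ell$ with $h<1$ dyadic. Each part has amplitude $\gamma_Rh^{-\sigma}/\ell$ and size $\lessapprox\gamma_Rh^{1-\sigma}$. With $N=\kappa/\ell$, Lemmas \ref{CL2} and \ref{CL3} bound the Schur norm of its block by
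\[
\gamma_Rh^{1-\sigma}\kappa^{n/2}\min\big(1,(h\kappa N)^{-1/2}\big),\qquad\kappa N=R^{1-2\delta}/\lambda .
\]
Put $\vartheta=\min(\theta,1-\sigma)$ if $\delta<\frac12$, and $\vartheta=0$ otherwise. By \eqref{interp}, the $L^p$ norm is
\[
\lessapprox\gamma_Rh^{1-\sigma}\kappa^{n\theta}(h\kappa N)^{-\vartheta}=(h/\lambda)^{1-\sigma-\vartheta}R^{\mu_*-\mu}\le R^{-\eta}.
\]

In the rough case $\mu_*=2\theta$. For $j\ge2$, Lemma \ref{CL1} gives $(\lambda R)^{3\theta}\lambda^{-j}R^{-j\mu}\le R^{-j\eta}$. For $j=1$, Lemma \ref{CL3} with $N=h=1$ gives
\begin{equation}\label{roughone}
\|\cB(w')\|_{p\to p}\lessapprox\lambda^{2\theta-1}R^{-\eta}.
\end{equation}

\textbf{Step three: where to cut.} Suppose first that $\lambda>r$, so that $Q=0$. Cut at every connector whose two neighbours differ in scale by a factor greater than $100$. Each resulting block has comparable scales, and \eqref{block} gives $\|\cB(w)\|_{p\to p}\lessapprox\prod_iR_i^{-\eta}$.

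Now let $\lambda\le r$. Put $S=\sum_i\log R_i$, $\mathcal N(u)=\#\{i:R_i>u\}$ and $L_0=e^{4n/\eta}$. Since $\int_0^\infty\mathcal N(e^v)\,dv=S$, there is $r_1\in[r,r^{L_0}]$ with
\[
\mathcal N(r_1)\log r_1\le S/\log L_0 .
\]
Cut as before, but only where the larger of the two scales exceeds $r_1$. This gives at most $2\mathcal N(r_1)+1$ blocks. A block whose scales all exceed $r_1$ satisfies \eqref{block}. In any other block all scales are $\lesssim r_1$, so its radius is $\lesssim r_1^2$. Lemma \ref{CL1} bounds such a block by $r_1^n$ times the product of $R_i^{-\eta}$ over its outer letters. So in both cases
\begin{equation}\label{wordbound}
\|\cB(w)\|_{p\to p}\lessapprox r^{nL_0}\prod_iR_i^{-\eta/2}.
\end{equation}
This proves the first assertion. It proves the second when $\lambda\le\bar R^{C_1}$, where $C_1=\max(6,n/(1-\sigma))$.

\textbf{Step four: $\lambda>\bar R^{C_1}$.} It is enough to gain a fixed power of $\lambda$. We may assume $\Lambda$ so large that $\lambda>r$, and then $Q=0$. In the smooth case apply Lemma \ref{CL2} to the whole word, with $\ell=\lambda\bar R$ and $\kappa=\bar R$. It gives $\bar R^{n/2}\lambda^{\sigma-1}\le\lambda^{(\sigma-1)/2}$.

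In the rough case, Lemma \ref{CL1} bounds a word of length at least two by $(\lambda\bar R)^{3/2}\lambda^{-2}\le\lambda^{-1/4}$. A single letter is covered by \eqref{roughone} if $\theta<\frac12$.

There remains a single letter with $\theta=\frac12$. Here $\gamma_{\bar R}\ell\le1$. By \eqref{nu}, the frequencies $\nu\le\lambda^{-1/2}$ contribute $\lessapprox\lambda^{-1/4}$. For the larger $\nu$, condition (H) improves $A_\nu$ by the factor $(\lambda\nu)^{-\min(h_0,1)}$, which suffices.

Under (F), return to the original variables; this does not change the Schur norm. The cutoffs in $x$ and $t$ preserve (F), with a majorant $V_0'$ that is uniformly bounded in $L^1$. Two integrations by parts in \eqref{L} give
\[
|L|\lesssim\jp u^{-2}\int_{k\sim\lambda\nu}kV_0'(k\omega)\,dk .
\]
So the frequency $\lambda\nu$ contributes $O((\lambda\nu)^{-1})$, as in \cite{SW}. The sum over $\nu>\lambda^{-1/2}$ is $O(\lambda^{-1/2})$.
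\end{proof}

\subsection{Early times and the loss to other frequencies}
For $y\in\R^n$ and an interval $I$, put
\[
[v]_{l,I}=\sum_{a\le l}\sup_{t\in I}\jp t^l\|\jp{x-y}^l\partial_t^av(t)\|_2 .
\]

\begin{lemma}\label{apriori}
Let $W$ be real, with all $\partial_t^aW$ bounded, and let $[e]_{l,\R}<\infty$ for all $l$. Let $v(t)=i\int_t^{\pm\infty}U_W(t,t')e(t')dt'$, so that $(E-H_0-W)v=e$. Then for each $l$ there is $l'$ such that $[v]_{l,[-3\tau,3\tau]}\lesssim\tau^{l'}[e]_{l',\R}$.
\end{lemma}
\begin{proof}
By time reversal take the upper limit $+\infty$. We show by induction on $j$, and for fixed $j$ by induction on $a$, that
\[
\|\jp{x-y}^j\partial_t^av(t)\|_2\lesssim\tau^{l'}\jp t^{-m}[e]_{l',\R}\quad(t\ge-3\tau),\qquad l'=l'(j,a,m).
\]
Taking difference quotients, we see that $\partial_t^av$ solves the same problem with source
\[
\partial_t^ae+\sum_{b<a}\binom ab(\partial_t^{a-b}W)\,\partial_t^bv .
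\]
Unitarity then gives the case $j=0$. Assume the bound for $j-1$ and all $a$. The equation controls $\jp{x-y}^{j-1}\Delta\partial_t^av$, hence $\jp{x-y}^{j-1}\nabla\partial_t^av$, hence $[H_0,\jp{x-y}^j]\partial_t^av$. Apply unitarity to $\jp{x-y}^j\partial_t^av$, first with a truncated weight.
\end{proof}

If $e=0$ near $t=0$, the identity $\Delta v=Wv-Ev$ turns these bounds into weighted $H^2$ bounds for $v(0)$. In the smooth case, iteration gives weighted bounds in every Sobolev space. In both of our cases Sobolev's inequality then yields weighted pointwise bounds for $v(0)$.

\begin{proposition}\label{repr}
With the notation of Section \ref{setup},
\begin{equation}\label{rep}
\Omega[W]\chi(D)=\mathsf Y\big(1+i\zeta(H_0)\cB(\cT)\big)\chi(D)+\mathcal E,\qquad\mathsf Y=U_W(0,\tau)U_{\tilde W}(\tau,0)\zeta_1(H_0).
\end{equation}
Here $|\mathcal E(x,y)|\lesssim(\Lambda\jp x\jp y)^{-m}$ and $\|\mathsf Y\|_{\Sch}\lesssim r^C$. If $\mathsf Y'$ corresponds to $W'=W-W_{\bar R}$, then $\|\mathsf Y-\mathsf Y'\|_{\Sch}\lesssim r^C\lambda^{-2}\bar R^{-\rho}$.
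\end{proposition}
\begin{proof}
Since $W=\tilde W$ for $t\ge\tau$, we have $\Omega[W]=U_W(0,\tau)U_{\tilde W}(\tau,0)\Omega[\tilde W]$. Let $f=\check\chi(\cdot-y)$ and put
\[
u=(1-G_\zeta\tilde W)^{-1}\cS f=\cS f+G_\zeta\cT\cS f,\qquad e=(1-\zeta(E))\cT\cS f .
\]
By \eqref{comm} and Lemma \ref{free}(c), $\cT\cS f$ is a Schwartz function of $t$ with values in $L^2(B_\Lambda)$. Each of its seminorms is bounded by a power of $\Lambda+|y|$.

The time frequencies of $\cS f$ lie in $[\frac14,4]$, so \eqref{offdiag} gives $\|e\|_\cY\lesssim\tau^{-m}$. If $|y|\ge\Lambda^2$, first replace $\cT$ by $\cT_Y$ using \eqref{late}; this gives $\|e\|_\cY\lesssim|y|^{-m}$. Interpolating with the polynomial bounds, every Schwartz seminorm of $e$ is $O((\Lambda+|y|)^{-m})$.

Now $(E-H_0-\tilde W)u=-e$, and $u-\cS f\to0$ in $L^2$ as $t\to\infty$. For $t<0$ we have $\tilde W=0$, and so $\zeta(E)\cT\cS f=-e$. Duhamel's formula therefore gives
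\[
\Omega[\tilde W]f=f+i\zeta(H_0)\cS^*\cT\cS f+v(0),\qquad v(t)=i\int_\R U_{\tilde W}(t,t')e(t')\,dt' .
\]
The function $v$ solves the homogeneous equation with potential $\tilde W$. By Lemma \ref{apriori}, with weights centred at $0$, its seminorms on $[-3\tau,3\tau]$ are $O((\Lambda+|y|)^{-m})$.

For any solution $v$ of that equation, $U_W(0,\tau)U_{\tilde W}(\tau,0)v(0)=\psi(0)$, where
\[
\psi(t)=v(t)+i\int_t^\infty U_W(t,t')(W-\tilde W)v(t')\,dt' .
\]
The source vanishes for $t'\ge\tau$, and it may be cut off smoothly for $t'\le-\tau$. The function $\psi$ solves the homogeneous equation with potential $W$. Lemma \ref{apriori} and the remark after it bound $\psi(0)$ pointwise, with the loss of a power of $\tau$. This proves the bound for $\mathcal E$.

For $\mathsf Y$, take $q=\zeta_1(|\xi|^2)$ and
\[
v=u_y+i\int_t^{-\infty}U_{\tilde W}(t,t')\tilde Wu_y(t')\,dt',
\]
cutting off the source for $t'\ge3\tau$. Two applications of Lemma \ref{apriori} give $|\mathsf Y(x,y)|\lesssim\tau^C\jp{x-y}^{-n-1}$.

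Let $v',\psi'$ be the corresponding functions for $W'$. The differences $v-v'$ and $\psi-\psi'$ solve equations whose sources contain a factor $W_{\bar R}$ or $v-v'$. All the derivatives of $W_{\bar R}$ that are used are $O(\lambda^{-2}\bar R^{-\rho})$. The same argument gives the last bound.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{rough}}
If $\hat f\in C_c^\infty(\R^n\setminus0)$, then $\|V(t)e^{-itH_0}f\|_2\lesssim t^{-1-\mu}$. So $\Omega$ exists by Cook's method. The bound is uniform for $V_{\le R}=\sum_{R'\le R}V_{R'}$, and hence $\Omega[V_{\le R}]\to\Omega[V]$ strongly.

The hypotheses are invariant under parabolic scaling, so we may assume $M=2$. Then $\beta(H_0>M)=\sum_{\lambda\ge1}\chi(D/\lambda)\beta(H_0>M)$, and $\beta(H_0>M)$ is bounded on $L^p$. It is therefore enough to prove, with $V_{\le1/2}=0$, that
\begin{equation}\label{goal}
\big\|\big(\Omega[V_{\le\bar R}]-\Omega[V_{\le\bar R/2}]\big)\chi(D/\lambda)\big\|_{p\to p}\lesssim(\lambda\bar R)^{-c}.
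\end{equation}
After rescaling, the operator in \eqref{goal} is $(\Omega[W]-\Omega[W'])\chi(D)$.

The resolvent identity gives
\[
\cT=Q+(1+QG_\zeta)W_{\rm out}\mathcal R,\qquad\mathcal R=1+G_\zeta\cT=(1+G_\zeta Q)(1+G_\zeta W_{\rm out}\mathcal R).
\]
Iterate the last identity $k_0$ times. The remainder consists of words with $k_0+1$ letters $W_{\rm out}$. By Lemma \ref{CL1}, their blocks have Schur norm $\lesssim\Lambda^nr^{-c_0k_0/2}\le\Lambda^{-1}$ if $k_0$ is large.

The other terms form $O((\log\Lambda)^{k_0})$ words of the kind in Proposition \ref{words}. Hence $\|\cB(\cT)\|_{p\to p}\lessapprox r^C$, and the same holds for the operator $\cT'$ of $W'$. Except for finitely many pairs $(\lambda,\bar R)$, the scale $\bar R$ is outer. The two expansions then differ by words that contain $F_{\bar R}$, so
\[
\|\cB(\cT)-\cB(\cT')\|_{p\to p}\lessapprox r^C\Lambda^{-c}.
\]
By Proposition \ref{repr}, the left side of \eqref{goal} is $\lessapprox r^C(\Lambda^{-c}+\lambda^{-2}\bar R^{-\rho})$. For the finitely many exceptional pairs, the bounds above show that it is finite. Choosing $\epsilon$ small, and afterwards $\epsilon_1$ small, proves \eqref{goal}. The adjoint is bounded because $p$ and $p'$ have the same $\theta$. \qed

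\section{Sharpness}
We prove Theorem \ref{sharp}. The classes decrease as $\rho$ or $\delta$ increases. So in case (i) we may take $\rho$ close to $\rho_*$ and increase $\delta$ slightly. We describe the test functions for $p<2$. For the dual exponent their roles are exchanged, since $I\sK(F)$ is symmetric and our error bounds are symmetric.

\subsection{Reduction to compactly supported potentials}
\begin{lemma}\label{glue}
Let $\rho>1-\sigma$. Let $V_j\in C_c^\infty(\R^{n+1})$ be a bounded sequence in $\cM(\rho,\sigma,\delta)$, whose time supports tend to $+\infty$. Suppose that $\|\Omega[V_j]\chi(D/\lambda_j)\|_{p\to p}\to\infty$ for some $\lambda_j\to\infty$. Then the sum $V$ of a subsequence has the property in Theorem \ref{sharp}.
\end{lemma}
\begin{proof}
Choose the subsequence with disjoint, increasing time supports. Then $V$ is in the class, and $\Omega[V]=\Omega[V_{<j}]\Omega[V_j]\Omega[V_{>j}]$. By \eqref{CL} and the Dyson series, $\Omega[V_{<j}]$ is invertible on $L^p$. So we can choose $V_j$, and unit vectors $f_j\in L^p$ and $g_j\in L^{p'}$ that also lie in $L^2$, with
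\[
|\langle\Omega[V_{\le j}]\chi(D/\lambda_j)f_j,g_j\rangle|\ge j+1 .
\]
By Cook's method, $\Omega[V_{>j}]\to1$ strongly on $L^2$ as the start of its support is delayed. We choose the later terms so that the pairing stays at least $j$.
\end{proof}

It is therefore enough to find, for each small $\epsilon_0>0$, potentials $W\in C_c^\infty$ with three properties:
\begin{itemize}
\item $W/\epsilon_0$ lies in a fixed bounded subset of the class;
\item $W$ is supported at arbitrarily late times;
\item $\|\Omega[W]\chi(D)\|_{p\to p}$ is arbitrarily large.
\end{itemize}
Indeed, take $\epsilon_0=e^{-j}$, $\lambda_j=j$ and $V_j=j^2W(jx,j^2t)$.

Fix $0\le\varphi\in C_c^\infty(0,\infty)$ with $\varphi=1$ on $[\frac18,2]$. We write $x=(x',x_n)$.

\subsection{Waves that start near the origin}
Let $\phi(x)=x_1/x_n+|x'|^2/(2x_n^2)$. It is homogeneous of degree $0$. At $e_n$ its gradient is nonzero and its Hessian has determinant $-1$. Fix $f\ne0$ with $\hat f$ smooth and supported close to $e_n$. Fix $0\le\varphi_1\in C_c^\infty(\{x_n>0\})$, equal to $1$ near $2e_n$. For $1\ll\kappa\le c\ell^{1/2}$, put
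\[
F=\ell^{-1}\varphi(t/\ell)\varphi_1(x/\ell)\cos(\kappa\phi(x)),\qquad g=e^{i\kappa\phi(D)}f .
\]
Stationary phase gives $\|g\|_\infty\lesssim\kappa^{-n/2}$, and hence $\|g\|_{p'}\lesssim\kappa^{-n\theta}$. Also $\kappa^{n\theta}g\to0$ locally uniformly as $\kappa\to\infty$.

In $L^2$ we have
\[
e^{-itH_0}g=(4\pi it)^{-n/2}e^{i|x|^2/4t}\hat g(x/2t)+O(\||x|^2g\|_2/t),
\]
and the error is $O(\kappa^2/t)$. The same formula holds for $f$. Since $\phi(x/2t)=\phi(x)$, for small $c$ we get
\begin{equation}\label{near}
\operatorname{Re}\langle I\sK(F)f,g\rangle=\iint\frac{\varphi(t/\ell)\varphi_1(x/\ell)}{\ell\,(4\pi t)^n}|\hat f(x/2t)|^2\cos^2(\kappa\phi)\,dx\,dt+O(\kappa^2/\ell)\gtrsim1 .
\end{equation}
Moreover $\|F\|_{L^1_tL^\infty_x}\lesssim1$, so $\Omega[\gamma F]=1+i\gamma I\sK(F)+O(\gamma^2)$ on $L^2$.

\textbf{The case $\delta\ge\frac12$, $\rho\le\rho_*$.} Take $\ell_j$ increasing very fast, $\kappa_j=c\ell_j^{1-\delta}$ and $\gamma_j=\epsilon_0\kappa_j^{-n\theta}$. Let $F_j,g_j$ be the corresponding functions and $W=\sum_j\gamma_jF_j$. Then $W/\epsilon_0$ is bounded in $\cM(\rho_*,\sigma,\delta)$, and
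\[
\langle\Omega[W]f,g_j\rangle=\langle\Omega[W_{<j}]f,g_j\rangle+i\gamma_j\langle I\sK(F_j)f,g_j\rangle+O(\epsilon_0\gamma_j+\gamma_{j+1}).
\]
By \eqref{CL}, $\Omega[W_{<j}]f\in L^p$. So the first term is $o(\gamma_j)$ if $\ell_j$ is large enough. Thus $|\langle\Omega[W]f,\kappa_j^{n\theta}g_j\rangle|\gtrsim\epsilon_0$ for large $j$. This pairing would tend to $0$ if $\Omega[W]f$ were in $L^p$, so it is not. By Fatou's lemma the partial sums of $W$ have the required properties.

\textbf{The case $\delta<\frac12$, $\theta>1-\sigma$, $\rho<\rho_*$.} Here $\rho_*=n(1-\delta)\theta+2\delta(1-\sigma)$, and we may assume $\delta>0$. For large $R$ put
\[
T=R^{2\delta},\quad\lambda=R/T,\quad\ell=\lambda R,\quad\kappa=cR^{1-\delta}=c\ell^{1/2},\quad\gamma=R^{-\rho}T^{1-\sigma}.
\]
For $\rho$ near $\rho_*$ we have $\gamma\to0$. The potential $V=\lambda^2\gamma F(\lambda x,\lambda^2t)$ lives where $|x|\sim R$ and $t\sim T$, and it is bounded in $\cM(\rho,\sigma,\delta)$. By \eqref{near},
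\[
\|(\Omega[V]-1)\chi(D/\lambda)\|_{p\to p}\gtrsim\gamma\kappa^{n\theta}\sim R^{\rho_*-\rho}\to\infty .
\]
Lemma \ref{glue} applies directly.

\subsection{Waves that start far away}
There remains $\delta<\frac12$ with $\theta\le1-\sigma$. Now $\mu_*=(n-1-(n-2)\delta)\theta$.

Let $F\in C_c^\infty(\R^n)$ be real, with $\|\jp x^{2s}F\|_\infty$ small, and let $W_Y=\varphi(t/Y)F(x)$. Let $\hat f(k\omega)=k^{-(n-1)/2}\mathsf f(k,\omega)$, with $\mathsf f$ smooth and supported near $k=1$. Put
\[
f_Y=e^{iY|D|}f,\qquad\tilde f(u,\omega)=\int e^{iuk}\mathsf f(k,\omega)\,dk,
\]
and use the same notation for $g$. By stationary phase,
\[
|f_Y(x)|=c|x|^{-\frac{n-1}2}|\tilde f(Y-|x|,-x/|x|)|+O\big(Y^{-\frac{n+1}2}\jp{Y-|x|}^{-m}\big)
\]
for $||x|-Y|\le Y/2$. Elsewhere $f_Y=O((Y+|x|)^{-m})$. Hence
\begin{equation}\label{farnorm}
\limsup_{Y\to\infty}\|f_Y\|_p\|g_Y\|_{p'}\lesssim\|\tilde f\|_{L^p(\R\times S^{n-1})}\|\tilde g\|_{L^{p'}(\R\times S^{n-1})}.
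\end{equation}

The proof of \eqref{rep} applies to $W=\tilde W=W_Y$, with $\Lambda$ fixed and $Y$ large. The error $\mathcal E$ contributes $o(1)$, because $\|f_Y\|_\infty\to0$. On $\operatorname{supp}F$, the wave $\cS f_Y=e^{iY\sqrt E}\cS f$ concentrates where $\varphi(t/Y)=1$. Thus, as $Y\to\infty$,
\begin{multline}\label{far}
-i\langle(\Omega[W_Y]-1)f_Y,g_Y\rangle=c_n\iiint k^{n-2}\hat F(k\omega-k\omega_0)\mathsf f(k,\omega_0)\overline{\mathsf g(k,\omega)}\,d\omega_0\,d\omega\,dk\\
+\sum_{j\ge1}\langle W_Y(G_\zeta W_Y)^j\cS f_Y,\cS g_Y\rangle+o(1),\qquad c_n>0 .
\end{multline}
The $L^2_t$ norms of $\cS f_Y$ and $\cS g_Y$ at each point $x$ do not depend on $Y$.

Fix nonzero bumps $b\ge0$ on $\R^{n-1}$ and $b_0\ge0$ on $\R$, supported in the balls of radius $\frac14$. Functions of $\omega'$ are placed on the upper hemisphere.

\textbf{The case $\delta=0$, $\rho\le\rho_*$.} Let $\mu=(n-1)\theta$, and let $R_j=K^j$ for $1\le j\le J$, with $K$ large. With $c$ small and fixed, put
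\[
a_j=R_j^{(n-1)/p}b(R_j\omega'/c),\qquad u_j=\int e^{ix\cdot\omega}a_j\,d\omega,\qquad v=\int e^{ix\cdot\omega}d\omega .
\]
The function $v$ is real and radial, and $\int\chi(x/R)v^2\,dx\sim R$ for large $R$. Define
\[
F=\sum_{i\le J}F_i,\qquad F_i=\epsilon_0R_i^{-1-\mu}\chi(x/R_i)\,R_i^{(n-1)/2}v(x)\cos x_n .
\]
Then $|\partial^\alpha F|\lesssim\epsilon_0\jp x^{-1-\mu}$, so $W_Y/\epsilon_0$ is bounded in $\cM(\rho_*,\sigma,0)$. Take
\[
\mathsf g=b_0((k-1)/\Delta),\qquad\mathsf f=\mathsf g\sum_ja_j,
\]
with $\Delta$ so small that $k$ may be replaced by $1$ in the main term of \eqref{far}. The right side of \eqref{farnorm} is $O(\Delta J^{1/p})$.

Let $m_{ij}=(R_i/R_j)^{(n-1)/p'}$ for $i\le j$, and $m_{ij}=(R_j/R_i)^\mu$ for $i>j$. By (A3) and the bound $|u_j|\le\|a_j\|_1$,
\[
R_i^{-\mu}\sup_{1\le R\le2R_i}R^{-1/2}\|u_j\|_{L^2(B_R)}\lesssim m_{ij},\qquad\sup_{R\ge1}R^{-1/2}\|v\|_{L^2(B_R)}\lesssim1 .
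\]
So $|\int F_iu_jv|\lesssim\epsilon_0m_{ij}$. Again by (A3), the higher Born terms whose largest scale is $R_i$ contribute $O(\Delta\epsilon_0^2m_{ij})$ when applied to the part $a_j$ of $\mathsf f$.

For $i\le j$ we have $u_j=\|a_j\|_1(e^{ix_n}+O(c))$ on $\operatorname{supp}F_i$. The mean of $\cos^2x_n$ over large spheres tends to $\frac12$. Hence $\operatorname{Re}\int F_iu_jv\gtrsim\epsilon_0m_{ij}$ for $i\le j$.

For $K$ large and $\epsilon_0$ small, \eqref{far} therefore has modulus $\gtrsim\Delta\epsilon_0\sum_{i\le j}m_{ij}$. This sum is at least $J$, and it is $\gtrsim J^2$ if $p=1$. The ratio to $\Delta J^{1/p}$ tends to infinity with $J$.

\textbf{The case $0<\delta<\frac12$, $\rho<\rho_*$.} By interpolation with $L^2$ we may assume $p>1$. Let $\mu=\rho+\sigma-1$. Choose $\delta'\in(\delta,\frac12)$ and $\mu'$ with
\[
\mu<\mu'<(n-1-(n-2)\delta')\theta .
\]
For large $\ell$, put $N=\ell^{-\delta'}$, $\kappa=\ell N$ and $\Delta=c/(\ell N^2)$. Let $\Phi(\xi')=\sqrt{1-|\xi'|^2}-1$. With independent random signs, define
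\[
a(\xi')=\sum_{j\in\mathbb Z^{n-1},\ |j-\kappa e_1|\le\kappa/4}\pm\,b(\ell\xi'-j),\qquad\hat F_+(\xi)=\Big(\frac\ell N\Big)^{\frac{n-1}2}a(\xi')\,b_1\big(\ell(\xi_n-\Phi(\xi'))\big).
\]
Here $b_1\in C_c^\infty(\R)$ equals $1$ on $[-1,1]$. Let $F_0=2\operatorname{Re}F_+$ and
\[
\mathsf f=b_0((k-1)/\Delta)\,b(\ell\omega'/c),\qquad\mathsf g=b_0((k-1)/\Delta)\,a(k\omega').
\]
Then $\|f\|_2^2\sim\Delta\ell^{1-n}$ and $\|g\|_2^2\sim\Delta N^{n-1}$.

On the support of the integrand in \eqref{far}, the vector $\xi=k\omega-k\omega_0$ has $\xi_1>0$ and
\[
|\xi_n-\Phi(\xi')|\lesssim\Delta N^2+N/\ell .
\]
For small $c$ and large $\ell$ this gives $\hat F_0(\xi)=(\ell/N)^{(n-1)/2}a(\xi')$. Also $a(\xi')a(k\omega')\ge0$, because the shift $k\omega_0'$ is too small to mix different bumps. So the main term of \eqref{far} for $F_0$ is
\[
\gtrsim(\ell/N)^{(n-1)/2}\Delta\,\ell^{1-n}N^{n-1}\sim\|f\|_2\|g\|_2,
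\]
for every choice of signs.

The function $F_+$ is a sum of $O(\kappa^{n-1})$ terms, each $O(\ell^{-1}\kappa^{-(n-1)/2}\jp{x/\ell}^{-m})$. For fixed $\omega$, the function $\tilde g$ is a sum of $O(\kappa\Delta)$ terms, each $O(\kappa^{-1}\jp{u/\kappa}^{-m})$. Fix a small $\epsilon'>0$. By Khintchine's inequality we can choose the signs so that
\[
\|F_0\|_{n/\epsilon'}\lesssim\ell^{-1+\epsilon'},\qquad\|\tilde g\|_{p'}\lesssim(\kappa N^{n-1})^{-\theta}\|g\|_2 .
\]
Bernstein's inequality gives $|\partial^\alpha F_0|\lesssim\ell^{-1+\epsilon'}N^{|\alpha|}$. Directly, $\|\tilde f\|_p\lesssim(\Delta\ell^{n-1})^{-\theta}\|f\|_2$.

Let $F$ be $\ell^{-\mu'}F_0$, cut off smoothly to $|x|\le\ell^{1+\epsilon'}$. The cutoff changes the main term by $O(\ell^{-m})$. If $\epsilon'$ is small, $W_Y$ tends to $0$ in $\cM(\rho,\sigma,\delta)$ as $\ell\to\infty$. With $2s=1+\epsilon'$, the higher terms in \eqref{far} are $O(\ell^{-2\mu'+C\epsilon'})\|f\|_2\|g\|_2$. Hence, for large $Y$,
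\[
\|(\Omega[W_Y]-1)\chi(D)\|_{p\to p}\gtrsim\ell^{-\mu'}(\kappa^n\Delta)^\theta\sim\ell^{(n-1-(n-2)\delta')\theta-\mu'}\to\infty .
\]
This completes the proof of Theorem \ref{sharp}. \qed

\end{document}
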